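\documentclass[a4paper, 11pt, leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Cr}{C_{\mathcal R}(T^*\T^n)}
\newcommand{\Wr}{\mathcal W^0_{\mathcal R}(\R^n)}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}

\begin{document}

\title{Singular potentials and the resolvent algebras for the cylinder}
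\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Van Nuland and Stienstra (arXiv:2003.13492) constructed a classical and a quantum resolvent algebra for the phase space $T^*\T^n$, and proved that the quantum algebra is preserved by the dynamics of every continuous potential.
We give a necessary and sufficient condition for a pointwise bound on the potential to guarantee this invariance.
Many-body singularities of any order below two are allowed, including Coulomb interactions.
Combined with recent eigenfunction estimates, the condition gives invariance for all potentials in $L^p$ with $p>(n+1)/2$, and for the whole range $p>1$ if $n=2$.
For $n\geq3$ we prove that invariance for all $p>n/2$ is equivalent to Bourgain's conjecture on toral eigenfunctions, and that it fails at $p=n/2$ if $n=3$ or $4$.
For the classical algebra, we determine exactly which moduli of continuity of the force guarantee invariance.
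\end{abstract}

\section{Introduction}

\noindent
A C$^*$-algebra of observables can describe an interaction in the Heisenberg picture only if the corresponding time evolution maps the algebra to itself.
For systems with configuration space $\T^n$, van Nuland and Stienstra \cite{vNS} introduced a commutative algebra $\Cr$ and its quantisation $A_\hbar\subseteq B(L^2(\T^n))$, with this stability as one of their requirements.
They proved that $A_\hbar$ is preserved by the evolution generated by $-\frac{\hbar^2}{2}\Delta+W$ if $W$ is continuous, and that $\Cr$ is preserved by the classical flow if $\nabla W$ is Lipschitz.
The first hypothesis excludes both square wells and Coulomb forces.
We determine how far these hypotheses can be relaxed, with the following results.

\begin{enumerate}[label=R\arabic*:, ref=R\arabic*]
\item\label{R:criterion}
Let $V\geq1$ be infinitesimally form bounded with respect to $-\Delta$, and in $L^p$ for some $p>1$.
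All potentials $W$ with $W/V$ bounded preserve $A_\hbar$ \emph{if and only if} the following two conditions hold.
First, $\|V^{1/2}(-\Delta-z)^{-1}V^{1/2}\|\to0$ as $\Im z\to\infty$, uniformly in $\Re z$.
Second, the functions $V|u|^2$ are uniformly integrable as $u$ ranges over the normalised eigenfunctions of $\Delta$ (Theorem \ref{thm:main}).

\item\label{R:coulomb}
The algebra $A_\hbar$ is preserved by potentials with singularities of order $\alpha<\min(2,d)$ along subtori of codimension $d$.
This is the whole range in which such singularities are infinitesimally form bounded, and it includes any number of Coulomb particles on $\T^3$ (Theorem \ref{thm:coulomb}).

\item\label{R:Lp}
All real potentials in $L^p(\T^n)$ preserve $A_\hbar$ if $n=1$ and $p\geq1$, if $n=2$ and $p>1$, or if $n\geq3$ and $p>(n+1)/2$.
In particular, all bounded measurable potentials do (Theorem \ref{thm:Lp}).

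\item\label{R:bourgain}
For $n\geq3$, the same statement for all $p>n/2$ is equivalent to Bourgain's conjecture, recalled below.
For $n=3,4$ it is false at $p=n/2$ (Theorem \ref{thm:Lp}).

\item\label{R:classical}
A modulus of continuity $\omega$ for $\nabla W$ guarantees invariance of $\Cr$ if and only if $\int_0^1(r\omega(r))^{-1/2}\,dr=\infty$ (Theorem \ref{thm:classical}).
\end{enumerate}

\paragraph{The resolvent algebra on $\R^n$}
The model for these algebras is the resolvent algebra of Buchholz and Grundling \cite{BG}, who proved its stability under potentials in $C_0(\R)$.
Singular potentials and point interactions on the line were studied by Buchholz \cite{Buchholz} and Moscato \cite{Moscato}.
The cylinder algebras reappear in van Nuland's work on lattice gauge theory \cite{vN}, but we know of no earlier treatment of singular potentials for them, nor of any necessary condition for their stability.

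\paragraph{Rough potentials on the torus}
Let $\cE$ be the set of $L^2$-normalised eigenfunctions of the Laplacian on $\T^n$.
Bourgain's conjecture \cite{Bourgain}, in the form recorded in \cite[section 1.3]{BZ}, asserts that
\begin{equation}\label{eq:Bq}
\sup_{u\in\cE}\|u\|_q<\infty
\end{equation}
for all $q<2n/(n-2)$.
Cooke and Zygmund \cite{Cooke,Zygmund} proved \eqref{eq:Bq} for $n=2$ and $q=4$, and Bourgain, Burq and Zworski \cite{BBZ} used this to control propagators with potentials in $L^2(\T^2)$.
Burq and Zhu \cite{BZ}, studying observability, identified uniform integrability of $\{|u|^2\colon u\in\cE\}$ as the condition under which bounded potentials can be approximated by continuous ones in the relevant norm.
The sufficiency part of \ref{R:criterion} is in the spirit of these two papers, and uses Kato's smoothing estimate \cite{Kato}.

Three recent preprints extend the known range of \eqref{eq:Bq}.
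For $n=2$, Xie and Zhang \cite{XZ} obtain $q<6$.
Zhang and Zhang \cite{ZZ} obtain all finite $q$, using a recently announced case of Vojta's height inequality.
In general dimension, the lossless version \cite{lossless} of Bourgain--Demeter decoupling \cite{BD} gives $q<2(n+1)/(n-1)$.
We use \cite{ZZ,lossless} only for \ref{R:Lp} and the final remark; the other results are independent of them.
We do not settle the range $n/2<p\leq(n+1)/2$ for $n\geq3$.
Our converse shows that any positive result there would extend the range of \eqref{eq:Bq}.

\paragraph{From invariance to estimates}
The main work lies in the necessity part of \ref{R:criterion}, where a uniform resolvent bound has to be extracted from a qualitative statement.
Elements of $A_\hbar$ are norm limits of band matrices in the Fourier basis.
By a category argument, a perturbation that hardly affects plane waves can then hardly affect any state.
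Arguments of this kind are familiar from the rigidity theory of uniform Roe algebras \cite{SW,BF}.
We apply this to the tails of $V$, with coupling constants chosen just below the value at which a resonance could appear.

\medskip
\noindent
Section \ref{sec:basic} fixes notation and recalls what we need from \cite{vNS}.
Section \ref{sec:classical} treats the classical algebra.
In section \ref{sec:quantum} we prove the criterion \ref{R:criterion}, and in section \ref{sec:classes} we apply it.

\section{Definitions and basic results}\label{sec:basic}

\noindent
Let $\T^n=\R^n/\Z^n$, with normalised Haar measure $|\cdot|$.
We write $e_k(x)=e^{2\pi ik\cdot x}$, and $\psi_k$ for the same function as a vector in $L^2(\T^n)$.
Inner products are linear in the second argument, and potentials are always real.

Let $\Wr$ be the C$^*$-algebra generated by the functions $\xi\mapsto(i+\xi\cdot y)^{-1}$ and $\xi\mapsto e^{i\xi\cdot y}$, for $y\in\R^n$.
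The classical resolvent algebra is $\Cr=C(\T^n)\mathbin{\hat\otimes}\Wr$; its elements are uniformly continuous.
The quantum resolvent algebra $A_\hbar$ is the C$^*$-algebra generated by the operators
\begin{equation}\label{eq:generators}
\psi_l\mapsto h(\pi\hbar(k+2l))\psi_{k+l}\,,\qquad k\in\Z^n,\ h\in\Wr\,.
\end{equation}

We put $H_0=-\Delta/4\pi^2$, so that $H_0\psi_l=|l|^2\psi_l$, and let $P_N$ be the projection onto $\ker(H_0-N)$.
The operator $\hbar^{-1}(-\frac{\hbar^2}{2}\Delta+W)$ equals $2\pi^2\hbar(H_0+W/2\pi^2\hbar^2)$.
All our classes of potentials are closed under scalar multiplication, so it suffices to study $H_0+W$.

\begin{defi}
An \emph{envelope} is a measurable function $V\geq1$ on $\T^n$ such that for each $\varepsilon>0$ there is a $C_\varepsilon$ with
\[
\int V|f|^2\leq\varepsilon\|H_0^{1/2}f\|^2+C_\varepsilon\|f\|^2\,,\qquad f\in H^1(\T^n)\,.
\]
We write $v=V^{1/2}$.
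A potential $W$ is \emph{dominated} by $V$ if $W/V\in L^\infty(\T^n)$.
\end{defi}

\noindent
Every envelope is integrable.
By the Sobolev inequality, any $V\geq1$ in $L^p$ with $p>1$ and $p\geq n/2$ is an envelope.
If $W$ is dominated by an envelope, the form sum $H_W=H_0+W$ is self-adjoint with form domain $H^1$.
We set
\[
U^W_t=e^{-itH_W}\,,\qquad\tau^W_t(a)=U^W_{-t}aU^W_t\,,\qquad R_W(z)=(H_W-z)^{-1}\,,
\]
and always write $z=E+i\eta$ with $\eta>0$.
We say that $W$ \emph{preserves} $A_\hbar$ if $\tau^W_t(A_\hbar)=A_\hbar$ for all $t\in\R$.

\begin{thrm}[{\cite[sections 3 and 5]{vNS}}]\label{thm:vNS}
\leavevmode
\begin{enumerate}[(1)]
\item If $\nabla W$ is Lipschitz, the flow of $\frac12|\xi|^2+W(x)$ preserves $\Cr$.
\item The zero potential preserves $A_\hbar$, and $U^0_{-t}U^W_t\in A_\hbar$ for all continuous $W$ and all $t$.
\end{enumerate}
\end{thrm}

\noindent
Any potential with $U^0_{-t}U^W_t\in A_\hbar$ for all $t$ preserves $A_\hbar$, because $\tau^W_t$ is $\tau^0_t$ followed by conjugation with this unitary.

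We next record three standard tools.
Let $W,W'$ be dominated by $V$, and let $w\geq0$ with $w/v$ bounded.
Multiplication by $w$ is bounded from $H^1$ to $L^2$ and from $L^2$ to $H^{-1}$, while $R_W(z)$ maps $H^{-1}$ to $H^1$.
Products and resolvent identities below are understood in this sense.
First,
\begin{equation}\label{eq:Im}
\Im\big(wR_W(z)w\big)=\eta\,(wR_W(z))(wR_W(z))^*=\eta\,(R_W(z)w)^*(R_W(z)w)\,.
\end{equation}
Second, for $f,g\in H^1$ we have Duhamel's formula
\begin{equation}\label{eq:Duhamel}
\inp{g}{(U^W_t-U^{W'}_t)f}=-i\int_0^t\inp{U^W_{r-t}g}{(W-W')U^{W'}_rf}\,dr\,.
\end{equation}
Third, for $f\in H^1$ we have Kato's estimate
\begin{equation}\label{eq:Kato}
\int_\R e^{-2\eta|t|}\|wU^W_tf\|^2\,dt\leq2\eta\,\sup_{E\in\R}\|wR_W(E+i\eta)\|^2\,\|f\|^2\,.
\end{equation}
It follows from Plancherel's theorem, since the Fourier transform of $e^{-\eta|t|}wU^W_tf$ is $2\eta\,wR_W(z)R_W(\bar z)f$, and $\int\|R_W(\bar z)f\|^2\,dE=\pi\|f\|^2/\eta$.

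Finally, let $T_y$ be the translation $T_y\psi_l=e_l(y)\psi_l$, and let $\cU$ be the C$^*$-algebra of bounded operators $a$ for which $y\mapsto T_yaT_y^*$ is norm continuous.
From \eqref{eq:generators} we see that
\[
T_y\in A_\hbar\subseteq\cU\,.
\]
Let $K_\nu$ be the Fej\'er kernel with Fourier coefficients supported in $(-\nu,\nu)^n$, and put $\sigma_\nu(a)=\int K_\nu(y)T_yaT_y^*\,dy$.
This map is a contraction that multiplies the matrix entry $\inp{\psi_k}{a\psi_l}$ by $\hat K_\nu(k-l)$.
Thus $\sigma_1(a)$ is the diagonal part of $a$, and
\begin{equation}\label{eq:band}
\|\sigma_\nu(a)\|\leq(2\nu)^n\sup_{k,l}|\inp{\psi_k}{a\psi_l}|\,.
\end{equation}
If $a\in\cU$, then $\sigma_\nu(a)\to a$ in norm.

\section{Classical time evolution}\label{sec:classical}

\noindent
A fast particle feels only an average of the force.
As in the study of semiclassical measures \cite{AM}, the relevant averages are indexed by \emph{primitive} subgroups $L\subseteq\Z^n$, meaning those with $L=\Z^n\cap\spn_\R L$.
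For $g\in C(\T^n)$, let $g_L$ be the average of the translates of $g$ over the annihilator of $L$.
Then $(e_k)_L$ equals $e_k$ if $k\in L$, and vanishes otherwise.

\begin{prop}\label{prop:classical}
Let $W\in C^1(\T^n)$.
Suppose that for each primitive $L$, solutions of $\ddot x=-\nabla W_L(x)$ are determined by their initial position and velocity.
Then the flow $\Phi^t_W$ of $\frac12|\xi|^2+W(x)$ preserves $\Cr$.
\end{prop}

\begin{proof}
The flow exists by Peano's theorem and the case $L=\Z^n$ of the hypothesis.
Choose smooth $W_j\to W$ in $C^1$, and fix $t$.
It suffices to prove that $\Phi^t_{W_j}\to\Phi^t_W$ uniformly on $\T^n\times\R^n$.
Indeed, Theorem \ref{thm:vNS} and uniform continuity then give $f\circ\Phi^t_W\in\Cr$ for $f\in\Cr$, and the same holds for $-t$.

Suppose that, along a subsequence, the images of some points $(x_j,\xi_j)$ under $\Phi^t_{W_j}$ and $\Phi^t_W$ stay a fixed distance apart.
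We may assume that $x_j\to x$ and that $k\cdot\xi_j$ converges in $[-\infty,\infty]$ for every $k\in\Z^n$.
The $k$ with a finite limit form a primitive subgroup $L$, and the projections of $\xi_j$ onto $\spn_\R L$ converge to some $\xi$.

Write the trajectory for $W_j$ as $x_j+s\xi_j+y_j(s)$, with $y_j(0)=\dot y_j(0)=0$.
The $\ddot y_j$ are uniformly bounded, so we may assume that $y_j\to y$ in $C^1$ on bounded intervals.
For $g\in C(\T^n)$ we have
\[
\int_0^sg(x_j+r\xi_j+y_j(r))\,dr\to\int_0^sg_L(x+r\xi+y(r))\,dr\,.
\]
For $g=e_k$ this is clear if $k\in L$, and follows from the Riemann--Lebesgue lemma otherwise; the general case follows by density.
Taking $g=\nabla W$, we see that $x+s\xi+y(s)$ solves $\ddot x=-\nabla W_L(x)$ with initial data $(x,\xi)$.

The same argument applies to the trajectories for $W$, and by uniqueness it yields the same $y$.
The distance between the two images therefore tends to zero along a further subsequence, a contradiction.
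\end{proof}

\noindent
Let $\omega$ be a continuous, concave, nondecreasing function on $[0,\infty)$ that vanishes exactly at $0$.
Let $C^{1,\omega}$ consist of the potentials with $|\nabla W(x)-\nabla W(y)|\leq C\omega(\dist(x,y))$ for some $C$.
The uniqueness argument in the next proof is the known second-order form of Osgood's criterion; cf.\ \cite{HM}.

\begin{thrm}\label{thm:classical}
\leavevmode
\begin{enumerate}[(1)]
\item If $\int_0^1(r\omega(r))^{-1/2}\,dr=\infty$, then every $W\in C^{1,\omega}$ has a unique flow, and this flow preserves $\Cr$.
An example is $\omega(r)=r\log^2(1/r)$ near $0$.
\item If the integral is finite, there are $W\in C^{1,\omega}$ and $t>0$ such that no selection of solutions gives a time-$t$ map preserving $\Cr$.
\end{enumerate}
\end{thrm}

\begin{proof}
\textbf{(1)}
The class $C^{1,\omega}$ is closed under averaging, so by Proposition \ref{prop:classical} we need only prove uniqueness.
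Let $D(s)$ be the distance between the lifts to $\R^n$ of two solutions with the same data.
Define $u$ by $\ddot u=C\omega(D)$ and $u(0)=\dot u(0)=0$.
For $s\geq0$ we have $D\leq u$ and $\dot u\geq0$, hence $\ddot u\leq C\omega(u)$ and $\dot u^2\leq2Cu\,\omega(u)$.
Divergence of the integral forces $u=0$.
Negative times follow by time reversal.

\textbf{(2)}
Let $W$ depend on $x_1$ alone, with $W'$ odd and $W'(x_1)=-\omega(\dist(x_1,\frac12\Z))$ on $[0,\frac12]$.
Then $W\in C^{1,\omega}$.
Fix $t>0$ so small that solutions starting at rest in $|x_1|<\frac18$ remain in $|x_1|<\frac14$ until time $t$.
For a solution starting at rest at $x_1=\varepsilon\in(0,\frac18)$, the function $r=x_1-\varepsilon$ is strictly increasing and satisfies $\ddot r\geq\omega(r)$.
By concavity, $\dot r^2\geq2\int_0^r\omega\geq r\omega(r)$.
Hence $t\leq\int_0^{r(t)}(\rho\,\omega(\rho))^{-1/2}\,d\rho$, which bounds $r(t)$ from below independently of $\varepsilon$.
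The mirror statement holds for $-\varepsilon$.
The pullback of $\sin2\pi x_1\in\Cr$ is therefore discontinuous at the origin.
\end{proof}

\section{Quantum time evolution}\label{sec:quantum}

\noindent
Throughout this section, $V$ is an envelope.
For $\eta>0$ and measurable $F\subseteq\T^n$, put
\[
\mu(\eta)=\sup_{E\in\R}\|vR_0(E+i\eta)v\|\,,\qquad m_V(F)=\sup_{u\in\cE}\int_FV|u|^2=\sup_N\|1_FvP_N\|^2\,.
\]
The two conditions in \ref{R:criterion} are
\begin{enumerate}[label=(E\arabic*), ref=(E\arabic*)]
\item\label{E1} $\mu(\eta)\to0$ as $\eta\to\infty$;
\item\label{E2} $m_V(F)\to0$ as $|F|\to0$.
\end{enumerate}
By \eqref{eq:Im} we have $\|vR_0(z)\|^2\leq\mu(\eta)/\eta$.
Taking $E=N$ gives
\begin{equation}\label{eq:mass}
m_V(\T^n)\leq\eta\,\mu(\eta)\,.
\end{equation}

\subsection{Approximation of propagators}

\begin{lem}\label{lem:stability}
Assume \ref{E1}, and let $|W|,|W_j|\leq CV$.
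Suppose there are sets $F_j$ with $m_V(F_j)\to0$ and numbers $\varepsilon_j\to0$ such that $|W_j-W|\leq\varepsilon_j$ outside $F_j$.
Then $\|U^{W_j}_t-U^W_t\|\to0$ for every $t$.
\end{lem}

\begin{proof}
Fix $\eta\geq1$ with $C\mu(\eta)\leq\frac12$.
For $|W'|\leq CV$, the identity
\begin{equation}\label{eq:second}
vR_{W'}(z)=vR_0(z)-\big(vR_0(z)v\big)\,(W'/V)\,vR_{W'}(z)
\end{equation}
shows that $\|vR_{W'}(z)\|\leq2\|vR_0(z)\|$, which is bounded uniformly in $E$ and $W'$.
Next,
\[
\|1_{F_j}vR_0(z)\|^2\leq m_V(F_j)\sum_{N\in\Z}|N-z|^{-2}\leq5\,m_V(F_j)\,.
\]
For $z'=E+i\eta'$, the first resolvent identity gives
\[
\|1_{F_j}vR_0(z)v\|\leq\mu(\eta')+|\eta'-\eta|\,\|1_{F_j}vR_0(z)\|\,(\mu(\eta')/\eta')^{1/2}\,.
\]
Letting first $j\to\infty$ and then $\eta'\to\infty$, we find that the left-hand side tends to zero uniformly in $E$.
By \eqref{eq:second}, so does $\|1_{F_j}vR_W(z)\|$.
Finally, \eqref{eq:Duhamel}, \eqref{eq:Kato} and the Cauchy--Schwarz inequality yield
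\[
\|U^W_t-U^{W_j}_t\|\leq|t|\varepsilon_j+4C\eta e^{2\eta|t|}\sup_E\|1_{F_j}vR_W(z)\|\,\sup_E\|vR_{W_j}(z)\|\to0\,.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:sufficient}
Assume \ref{E1} and \ref{E2}.
Then $U^0_{-t}U^W_t\in A_\hbar$ for all $t$ and all $W$ dominated by $V$.
\end{prop}

\begin{proof}
If $W_j\to W$ almost everywhere, there are $\varepsilon_j\to0$ such that the sets $F_j=\{|W_j-W|>\varepsilon_j\}$ have measure tending to zero.
By \ref{E2} and Lemma \ref{lem:stability}, the conclusion therefore passes to almost everywhere limits of sequences with $|W_j|\leq CV$.
It holds for continuous potentials by Theorem \ref{thm:vNS}.
Since $V\geq1$, it follows for bounded measurable potentials, and then by truncation for all dominated ones.
\end{proof}

\subsection{Perturbations that plane waves do not detect}

\noindent
For the converse we use only the following consequence of invariance:
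\begin{equation}\label{eq:H}
\tau^W_t(T_y)\in\cU\quad\text{for all $t\in\R$, $y\in\T^n$ and all $W$ dominated by $V$.}
\end{equation}
We measure the effect of a potential on plane waves by
\[
\iota(W)=\sup\big\{\|(U^W_t-U^0_t)\psi_l\|\colon l\in\Z^n,\ |t|\leq1\big\}\,.
\]
A small effect remains small in the presence of a bounded background potential.

\begin{lem}\label{lem:background}
Let $W_j$ be dominated by $V$, with $\iota(W_j)\to0$, and let $W_*$ be bounded.
Then $\sup_l\|(U^{W_*+W_j}_t-U^{W_*}_t)\psi_l\|\to0$ for each $t\in[-1,1]$.
\end{lem}

\begin{proof}
Call a subset of $L^2(\T^n)$ \emph{tight} if it lies in $\{e_lg\colon l\in\Z^n,\ g\in K\}$ for some compact $K\subseteq L^2(\T^n)$.
Multiplication by $W_*$ preserves tightness.
So does $U^0_t$, since
\[
U^0_t(e_lg)=e^{-it|l|^2}e_l\,T_{-tl/\pi}U^0_tg
\]
and the phases and translations range over compact groups.
The partial Fourier sums converge uniformly on a compact set $K$.
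Hence $U^{W_j}_t-U^0_t\to0$ uniformly on each tight set, for $|t|\leq1$.

Now expand in powers of $W_*$:
\[
U^{W_*+W_j}_t=\sum_{k\geq0}(-i)^k\int_0^t\!\int_0^{t_1}\!\cdots\int_0^{t_{k-1}}U^{W_j}_{t-t_1}W_*U^{W_j}_{t_1-t_2}\cdots W_*U^{W_j}_{t_k}\,dt_k\cdots dt_1\,.
\]
Replace the factors $U^{W_j}$ by $U^0$ one at a time, starting from the right.
This shows that each integrand converges, uniformly on $\{\psi_l\}$, to the corresponding integrand for $U^{W_*}_t$.
The integrands have norm at most $\|W_*\|_\infty^k$, so dominated convergence applies.
\end{proof}

\begin{prop}\label{prop:baire}
Assume \eqref{eq:H}.
For each $\varepsilon>0$ there are $\delta>0$ and $\eta_0\geq1$ with the following property.
If $|W|\leq V1_{\{V>1/\delta\}}$ and $\iota(W)\leq\delta$, then
\begin{equation}\label{eq:close}
\eta\,\|R_W(z)-R_0(z)\|\leq\varepsilon\qquad\text{whenever }\eta\geq\eta_0\,.
\end{equation}
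\end{prop}

\begin{proof}
The set $\mathcal X=\{W\colon|W|\leq V\}$ is complete in the $L^1$ metric.
For large $\lambda$ we have $H_W+\lambda\geq V$ for all $W\in\mathcal X$, so $\|R_W(i)v\|$ is bounded on $\mathcal X$.
The identity
\[
R_{W'}(i)-R_W(i)=R_{W'}(i)v\cdot\frac{W-W'}{V}\cdot vR_W(i)
\]
shows that $R_W(i)$, and hence $U^W_t$, depends strongly continuously on $W\in\mathcal X$.
Define
\[
\Psi_\nu(W)=\int_0^1\int_{\T^n}\|(1-\sigma_\nu)\tau^W_t(T_y)\|\,dy\,dt\,.
\]
The integrand is bounded by $2$, and is lower semicontinuous in $(t,y)$ and in $W$.
By Fatou's lemma $\Psi_\nu$ is lower semicontinuous, and by \eqref{eq:H} it tends to zero pointwise as $\nu\to\infty$.
Baire's theorem gives a $\nu$ and a nonempty open set $\mathcal O\subseteq\mathcal X$ on which $\Psi_\nu\leq\varepsilon/10$.
Truncating an element of $\mathcal O$, we find $W_*\in\mathcal O$ that vanishes wherever $V$ exceeds some constant.
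In particular $W_*$ is bounded, and we choose $\eta_0\geq1$ with
\[
2\|W_*\|_\infty/\eta_0+2e^{-\eta_0/2}\leq\varepsilon/10\,.
\]

Suppose no $\delta$ works for this $\eta_0$.
Then there are $W_j$ violating \eqref{eq:close}, with $|W_j|\leq V1_{\{V>j\}}$ and $\iota(W_j)\to0$.
For large $j$ we have $W_*+W_j\in\mathcal O$.
By Lemma \ref{lem:background}, for $t\in[0,1]$ the matrix entries of
\[
b_j(t,y)=\tau^{W_*+W_j}_t(T_y)-\tau^{W_*}_t(T_y)
\]
tend to zero uniformly.
By \eqref{eq:band}, $\|\sigma_\nu(b_j(t,y))\|\to0$, and therefore
\[
\limsup_j\int_0^1\int_{\T^n}\|b_j(t,y)\|\,dy\,dt\leq\varepsilon/5\,.
\]

Put $G=U^{W_*+W_j}_tU^{W_*}_{-t}$.
Then $\|b_j(t,y)\|=\|T_yGT_y^*-G\|$, so the integral over $y$ is at least $\|\sigma_1(G)-G\|$.
Lemma \ref{lem:background} at time $-t$ shows that $\|\sigma_1(G)-1\|\to0$.
Thus $D_j(t)=\|U^{W_*+W_j}_t-U^{W_*}_t\|$ satisfies $\limsup_j\int_0^1D_j\leq\varepsilon/5$.

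The group law gives $D_j(r)\leq D_j(t+r)+D_j(t)$.
Integrating over $t\in[0,\frac12]$, we get $D_j(r)\leq4\int_0^1D_j$ for $0\leq r\leq\frac12$.
For large $j$ and such $r$, it follows that
\[
\|U^{W_j}_r-U^0_r\|\leq9\varepsilon/10+2r\|W_*\|_\infty\,.
\]
Inserting this into $R_W(z)=i\int_0^\infty e^{izr}U^W_r\,dr$ shows that $W_j$ satisfies \eqref{eq:close}, a contradiction.
\end{proof}

\noindent
The next lemma produces potentials to which this proposition applies, and turns its conclusion into an operator inequality.

\begin{lem}\label{lem:sector}
Let $w\geq0$ be bounded, and put $M(z)=wR_0(z)w$.
Let $\theta>\gamma>0$, and suppose that $\|\Re M(z)\|\leq\theta-\gamma$ whenever $\eta\geq\eta_0$.
For either choice of sign, let $W=\pm w^2/\theta$.
\begin{enumerate}[(1)]
\item We have $\iota(W)\leq e^{\eta_0}(2/\gamma)^{1/2}\|w\|_2$.
\item If \eqref{eq:close} holds with $\varepsilon\leq\frac12$, then $0\leq\Im M(z)\leq2\varepsilon\,(\theta\pm\Re M(z))$ whenever $\eta\geq\eta_0$.
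\end{enumerate}
\end{lem}

\begin{proof}
For $\eta\geq\eta_0$, put $X=\theta\pm\Re M\geq\gamma$ and $Y=\Im M\geq0$.
Then $\theta\pm M=X\pm iY$ has an inverse of norm at most $1/\gamma$, and
\[
R_W-R_0=\mp R_0w(\theta\pm M)^{-1}wR_0\,,\qquad wR_Ww=\pm\big(\theta-\theta^2(\theta\pm M)^{-1}\big)\,.
\]

\textbf{(1)}
The second formula and \eqref{eq:Im} give $\eta\|wR_W\|^2\leq\theta^2/\gamma$.
By \eqref{eq:Kato} with $\eta=\eta_0$,
\[
\int_{-1}^1\|wU^W_rg\|^2\,dr\leq2e^{2\eta_0}\theta^2\gamma^{-1}\|g\|^2\,.
\]
Now apply \eqref{eq:Duhamel} with $W'=0$ and $f=\psi_l$, noting that $\|wU^0_r\psi_l\|=\|w\|_2$.

\textbf{(2)}
Let $Z=Y^{1/2}X^{-1}Y^{1/2}$.
The first formula and \eqref{eq:Im} give
\[
\eta\,\|R_W-R_0\|=\|Y^{1/2}(X\pm iY)^{-1}Y^{1/2}\|=\|Z(1\pm iZ)^{-1}\|=\frac{\|Z\|}{\sqrt{1+\|Z\|^2}}\,.
\]
Hence $\|X^{-1/2}YX^{-1/2}\|=\|Z\|\leq2\varepsilon$.
\end{proof}

\subsection{Necessity of the conditions}

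\noindent
To obtain \ref{E1} we compare successive tails of $V$.
Lemma \ref{lem:sector} will show that an almost extremal value of $\Re M$ changes very little as $\eta$ increases.
At large $\eta$, on the other hand, the lowest part of the tail can be discarded.

\begin{prop}\label{prop:E1}
If $V\in L^p$ for some $p>1$, then \eqref{eq:H} implies \ref{E1}.
\end{prop}

\begin{proof}
We may assume $p\leq2$.
Put $c=(p-1)/2$, and apply Proposition \ref{prop:baire} with $\varepsilon=c/16$ to obtain $\delta$ and $\eta_0$.
Let $\Lambda_k=\Lambda_0^{2^k}$, where $\Lambda_0>1/\delta$ is so large that
\[
e^{\eta_0}(2\|V\|_p^p)^{1/2}\Lambda_0^{-c/2}\leq\delta\qquad\text{and}\qquad\sum_{k\geq0}4\Lambda_k^{-c/2}\leq\tfrac12\,.
\]
Fix a cutoff $\Lambda<\infty$, and define
\[
v_k=v1_{\{\Lambda_k<V\leq\Lambda\}}\,,\qquad M_k(z)=v_kR_0(z)v_k\,,\qquad a_k=\max\Big(1,\sup_{\Im z\geq\eta_0}\|\Re M_k(z)\|\Big)\,.
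\]
Each $a_k$ is finite, and $a_k=1$ for large $k$.

Apply Lemma \ref{lem:sector} with $w=v_k$, $\gamma=\Lambda_k^{-c}$ and $\theta=a_k+\gamma$.
Since $\|v_k\|_2^2\leq\Lambda_k^{-2c}\|V\|_p^p$, part (1) gives $\iota(\pm v_k^2/\theta)\leq\delta$.
Proposition \ref{prop:baire} and part (2) now yield, for both signs and all $\eta\geq\eta_0$,
\begin{equation}\label{eq:sector}
0\leq\Im M_k(z)\leq2\varepsilon\,(\theta\pm\Re M_k(z))\,.
\end{equation}
Averaging over the signs, we obtain
\begin{equation}\label{eq:Imbound}
\|\Im M_k(z)\|\leq2\varepsilon\theta\leq a_k\,.
\end{equation}

We claim that
\begin{equation}\label{eq:recursion}
(1-4\Lambda_k^{-c/2})\,a_k\leq a_{k+1}\,.
\end{equation}
This is trivial if $a_k=1$.
Otherwise there are a unit vector $\varphi$, a sign, an $E\in\R$ and an $\eta_1\geq\eta_0$ such that the positive function
\[
g(\eta)=\theta\pm\Re\inp{\varphi}{M_k(E+i\eta)\varphi}\,,\qquad\eta\geq\eta_0\,,
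\]
satisfies $g(\eta_1)\leq2\gamma$.
By \eqref{eq:Im} and \eqref{eq:sector},
\[
|g'(\eta)|\leq|\inp{v_k\varphi}{R_0(z)^2v_k\varphi}|\leq\eta^{-1}\inp{\varphi}{\Im M_k(z)\varphi}\leq2\varepsilon\,g(\eta)/\eta\,.
\]
At $\eta_2=\max(\eta_1,\Lambda_k^4)$ we therefore have $g(\eta_2)\leq2\gamma\Lambda_k^{8\varepsilon}=2\Lambda_k^{-c/2}$.
On the other hand, $0\leq v_k-v_{k+1}\leq\Lambda_k$.
At $z=E+i\eta_2$, equations \eqref{eq:Im} and \eqref{eq:Imbound} thus give
\[
\|M_k(z)-M_{k+1}(z)\|\leq2\Lambda_k\|v_kR_0(z)\|\leq2\Lambda_k(a_k/\eta_2)^{1/2}\leq2a_k/\Lambda_k\,.
\]
Hence $g(\eta_2)\geq a_k-a_{k+1}-2a_k/\Lambda_k$, and \eqref{eq:recursion} follows.

Iterating \eqref{eq:recursion} gives $a_0\leq2$.
By \eqref{eq:Imbound}, $\|M_0(z)\|\leq4$ for $\eta\geq\eta_0$, independently of $\Lambda$.
Let $\Lambda\to\infty$ and put $F=\{V>\Lambda_0\}$; then $\|1_FvR_0(z)v1_F\|\leq4$.
With respect to $L^2(F)\oplus L^2(F^c)$, the two off-diagonal blocks of $vR_0(z)v$ have norm at most $(4\Lambda_0/\eta)^{1/2}$ by \eqref{eq:Im}, and the remaining block has norm at most $\Lambda_0/\eta$.
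Consequently $\limsup_{\eta\to\infty}\mu(\eta)\leq4$.

For every $C\geq1$, the envelope $CV$ also satisfies \eqref{eq:H}.
Applying the last bound to $CV$ gives $\limsup\mu(\eta)\leq4/C$, which proves \ref{E1}.
\end{proof}

\noindent
Once \ref{E1} is known, we may differentiate the evolution with respect to the coupling constant.

\begin{prop}\label{prop:E2}
Conditions \eqref{eq:H} and \ref{E1} together imply \ref{E2}.
\end{prop}

\begin{proof}
Fix a measurable set $F$, and let $w=v1_F$ and $W=w^2$.
The operator $\overline W=\sum_NP_NWP_N$ is bounded by \eqref{eq:mass}.
Fix $\eta$ with $\mu(\eta)<\infty$.
For $f\in H^1$ and $s\in\R$, consider $\varphi_s(r)=e^{-\eta r}wU^{sW}_rf$ as an element of $L^2((0,\infty);L^2(\T^n))$.
Plancherel's theorem and the identity $wR_{sW}-wR_0=-s(wR_0w)wR_{sW}$ give
\[
\|\varphi_s-\varphi_0\|\leq|s|\mu(\eta)\|\varphi_s\|\,.
\]
By \eqref{eq:Kato}, $\|\varphi_0\|\leq C\|f\|$, so $\|\varphi_s-\varphi_0\|\leq C'|s|\,\|f\|$ for small $s$.
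Insert this in Duhamel's formula \eqref{eq:Duhamel} for the pair $0,sW$ at $t=2\pi$, and use \eqref{eq:Kato} for the other factor.
Since $H_0$ has integer spectrum, we obtain
\[
U^{sW}_{2\pi}=1-2\pi is\,\overline W+O(s^2)
\]
in operator norm.

Differentiating $\tau^{sW}_{2\pi}(T_y)\in\cU$ at $s=0$ gives $[\overline W,T_y]\in\cU$, and hence $\overline W-T_y\overline WT_y^*\in\cU$.
The average of $T_y\overline WT_y^*$ over $y$ is diagonal, so it is fixed by $\sigma_\nu$.
By dominated convergence,
\[
\|(1-\sigma_\nu)\overline W\|\leq\int_{\T^n}\|(1-\sigma_\nu)(\overline W-T_y\overline WT_y^*)\|\,dy\to0\,.
\]
Taking expectation values in eigenfunctions, we conclude that
\begin{equation}\label{eq:uniform}
\lim_{\nu\to\infty}\sup_{u\in\cE}\Big|\int_FV|u|^2-\int\big(K_\nu*(V1_F)\big)|u|^2\Big|=0
\end{equation}
for every measurable $F$.

Any sequence in $\cE$ has a subsequence $(u_j)$ along which every Fourier coefficient of $|u_j|^2$ converges.
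Since $K_\nu*(V1_F)$ is a trigonometric polynomial, \eqref{eq:uniform} shows that $\int_FV|u_j|^2$ converges for every $F$.
By the Vitali--Hahn--Saks theorem, the measures $V|u_j|^2\,dx$ are uniformly absolutely continuous.
No sequence in $\cE$ can therefore violate \ref{E2}.
\end{proof}

\noindent
We have now assembled all parts of the main result.

\begin{thrm}\label{thm:main}
Let $V$ be an envelope that lies in $L^p(\T^n)$ for some $p>1$.
The following are equivalent.
\begin{enumerate}[(1)]
\item Every potential dominated by $V$ preserves $A_\hbar$.
\item $U^0_{-t}U^W_t\in A_\hbar$ for all $t$ and all $W$ dominated by $V$.
\item $\tau^W_t(T_y)\in\cU$ for all $t$, $y$ and all $W$ dominated by $V$.
\item $V$ satisfies \ref{E1} and \ref{E2}.
\end{enumerate}
The implications $(4)\Rightarrow(2)\Rightarrow(1)\Rightarrow(3)$ hold for every envelope.
\end{thrm}

\begin{proof}
Proposition \ref{prop:sufficient} gives $(4)\Rightarrow(2)$.
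The implication $(2)\Rightarrow(1)$ was noted after Theorem \ref{thm:vNS}, and $(1)\Rightarrow(3)$ holds because $T_y\in A_\hbar\subseteq\cU$.
Propositions \ref{prop:E1} and \ref{prop:E2} give $(3)\Rightarrow(4)$.
\end{proof}

\begin{rem}
By (3), the conditions \ref{E1} and \ref{E2} remain necessary for any C$^*$-subalgebra of $\cU$ that contains the translations.
Enlarging $A_\hbar$ within $\cU$ therefore does not admit more envelopes.
\end{rem}

\section{Classes of singular potentials}\label{sec:classes}

\noindent
To verify the criterion, it suffices to bound the mass that eigenfunctions place on the level sets of $V$.
Write $m(F)=\sup_{u\in\cE}\int_F|u|^2$.

\begin{lem}\label{lem:levels}
Let $V\geq1$ be measurable and $F_k=\{V\geq2^k\}$.
Suppose that $m(F_k)\leq C2^{-\beta k}$ for some $\beta>1$ and all $k\geq0$.
Then $V$ is an envelope, it satisfies \ref{E1}, and $m_V(F_k)\to0$.
If \eqref{eq:Bq} holds for some $q>2$, then $V$ also satisfies \ref{E2}.
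\end{lem}

\begin{proof}
Let $\eta\geq1$.
Splitting the spectrum at distance $2^{\beta k}$ from $E$, we get
\[
\big\|1_{F_k}|H_0-z|^{-1}1_{F_k}\big\|\leq m(F_k)\sum_{|N-E|\leq2^{\beta k}}|N-z|^{-1}+2^{-\beta k}\leq C'(k+1)2^{-\beta k}\,.
\]
The same norm is also at most $1/\eta$.
Since $V\leq\sum_k2^{k+1}1_{F_k}$,
\[
\sup_E\big\|v|H_0-z|^{-1/2}\big\|^2\leq\sum_{k\geq0}2^{k+1}\min\big(\eta^{-1},C'(k+1)2^{-\beta k}\big)\to0\qquad(\eta\to\infty)\,.
\]
The case $E=0$ shows that $V$ is an envelope, and the full estimate gives \ref{E1}.
The remaining assertions follow from
\[
m_V(F)\leq2^km(F)+\sum_{j\geq k}2^{j+1}m(F_j)\,,
\]
because \eqref{eq:Bq} implies $m(F)\leq C|F|^{1-2/q}$ by H\"older's inequality.
\end{proof}

\subsection{Many-body singularities}

\noindent
Near a subtorus, $m$ can be estimated by a standard count of lattice points.

\begin{lem}\label{lem:tube}
Let $S$ be an integer $d\times n$ matrix of rank $d\geq1$, and let $y\in\T^d$.
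For each $\varepsilon>0$ and all $0<r\leq\frac14$,
\[
m\big(\{x\in\T^n\colon\dist(Sx,y)\leq r\}\big)\leq C_{S,\varepsilon}\,r^{\min(d,2)-\varepsilon}\,.
\]
\end{lem}

\begin{proof}
Let $\nu=\lfloor1/2r\rfloor$, and let $K_\nu$ now be the Fej\'er kernel on $\T^d$.
The indicator function of the set is at most $C\nu^{-d}K_\nu(Sx-y)$.
This function has Fourier coefficients of size at most $C\nu^{-d}$, located at the points $S^Tk$ with $k\in\Z^d\cap(-\nu,\nu)^d$.
By Schur's test, the quantity to be estimated is at most
\[
C\nu^{-d}\sup_{l\in\Z^n}\#\big\{k\in\Z^d\cap(-\nu,\nu)^d\colon|l+S^Tk|^2=|l|^2\big\}\,.
\]
If $d=1$, there are at most two solutions.

If $d\geq2$, fix $k_3,\dots,k_d$.
The equation becomes $Q(k_1,k_2)+b_1k_1+b_2k_2+b_3=0$, with integers $b_i$ and a positive definite integral form $Q$ that depends only on $S$.
If it has three solutions in the box, they are not collinear, and Cramer's rule gives $|b_i|\leq\nu^{C}$.
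Completing squares then maps the solutions injectively to integer solutions of $X^2+DY^2=N$, where $D\geq1$ depends only on $S$ and $0\leq N\leq\nu^{C'}$.
The divisor bound allows only $O(\nu^\varepsilon)$ of these.
The total count is thus $O(\nu^{d-2+\varepsilon})$.
\end{proof}

\begin{thrm}\label{thm:coulomb}
For finitely many $i$, let $S_i$ be an integer $d_i\times n$ matrix of rank $d_i$, let $y_i\in\T^{d_i}$, and let $0<\alpha_i<\min(d_i,2)$.
Put
\[
V(x)=1+\sum_i\dist(S_ix,y_i)^{-\alpha_i}\,.
\]
If $W$ is dominated by $V$ and continuous on $\{V<\infty\}$, then $U^0_{-t}U^W_t\in A_\hbar$ for all $t$, and $W$ preserves $A_\hbar$.
\end{thrm}

\begin{proof}
For large $k$, the set $F_k$ is covered by the sets $\{\dist(S_ix,y_i)\leq C2^{-k/\alpha_i}\}$.
By Lemma \ref{lem:tube}, the hypothesis of Lemma \ref{lem:levels} holds.
Choose a continuous $\chi\colon[0,\infty]\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty]$.
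The potentials $W_k=\chi(2^{-k}V)W$ are continuous and agree with $W$ outside $F_k$.
Now apply Lemma \ref{lem:stability} and Theorem \ref{thm:vNS}.
\end{proof}

\noindent
For $N$ particles on $\T^3$, take $n=3N$, and let the $S_i$ be the maps $x\mapsto x_a-x_b$ and $x\mapsto x_a$.
The theorem then covers pair and external potentials of either sign with point singularities of any order less than two.
The Coulomb case has order one.

\subsection{Potentials in $L^p$}

\begin{prop}\label{prop:Lp}
Let $1<p<\infty$ and $p\geq n/2$.
\begin{enumerate}[(1)]
\item If \eqref{eq:Bq} holds for some $q>2p/(p-1)$, then $U^0_{-t}U^W_t\in A_\hbar$ for all $t$ and all $W\in L^p(\T^n)$.
\item If every $W\in L^p(\T^n)$ preserves $A_\hbar$, then \eqref{eq:Bq} holds for $q=2p/(p-1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W\in L^p$ and $V=1+|W|$.

\textbf{(1)}
The inequalities of H\"older and Chebyshev give $m(F_k)\leq C2^{-kp(1-2/q)}$, and $p(1-2/q)>1$.
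Apply Lemma \ref{lem:levels} and Theorem \ref{thm:main}.

\textbf{(2)}
Every potential dominated by $V$ is in $L^p$.
By Theorem \ref{thm:main} and \eqref{eq:mass}, we have $\sup_{u\in\cE}\int|W||u|^2<\infty$.
As $W$ is arbitrary, the uniform boundedness principle shows that $\{|u|^2\colon u\in\cE\}$ is bounded in $L^{p/(p-1)}$.
\end{proof}

\noindent
We now use two external estimates.
For $n=2$, \cite[Theorem A]{ZZ} states that \eqref{eq:Bq} holds for all $q<\infty$.

For $n\geq2$ and $2\leq q<2(n+1)/(n-1)$, we use the lossless decoupling theorem of \cite{lossless} for the sphere.
If $\hat f$ is supported in the $\delta$-neighbourhood of the unit sphere in $\R^n$, and $f=\sum_\theta f_\theta$ is its decomposition into caps of diameter about $\delta^{1/2}$, then
\[
\|f\|_q\leq C_{n,q}\Big(\sum_\theta\|f_\theta\|_q^2\Big)^{1/2}
\]
with a constant independent of $\delta$.
Given an eigenfunction, rescale its frequencies to the unit sphere and take $\delta$ so small that they lie in different caps.
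The usual passage to exponential sums, as in \cite[Theorem 2.2]{BD}, then gives \eqref{eq:Bq} for the same $q$.

\begin{thrm}\label{thm:Lp}
\leavevmode
\begin{enumerate}[(1)]
\item Let $p\geq1$ if $n=1$, let $p>1$ if $n=2$, and let $p>(n+1)/2$ if $n\geq3$.
Then every $W\in L^p(\T^n)$ preserves $A_\hbar$, and $U^0_{-t}U^W_t\in A_\hbar$ for all $t$.
\item Let $n\geq3$.
All potentials in $\bigcup_{p>n/2}L^p(\T^n)$ preserve $A_\hbar$ if and only if \eqref{eq:Bq} holds for all $q<2n/(n-2)$.
\item For $n=3$ and $n=4$, some $W\in L^{n/2}(\T^n)$ does not preserve $A_\hbar$.
\end{enumerate}
\end{thrm}

\begin{proof}
\textbf{(1)}
We may assume $p<\infty$.
For $n\geq2$, combine the two estimates above with part (1) of Proposition \ref{prop:Lp}.
For $n=1$, let $V=1+|W|\in L^1$.
The squared Hilbert--Schmidt norm of $v|H_0-z|^{-1/2}$ is $\|V\|_1\sum_{l\in\Z}|l^2-z|^{-1}$.
Since $|l^2-E|\geq(|l|-\max(E,0)^{1/2})^2$, this is $O(\eta^{-1/2})$ uniformly in $E$.
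So $V$ is an envelope satisfying \ref{E1}, and \ref{E2} holds because $|u|^2\leq2$ for all $u\in\cE$.
Proposition \ref{prop:sufficient} applies.

\textbf{(2)}
The map $p\mapsto2p/(p-1)$ is a decreasing bijection from $(n/2,\infty)$ onto $(2,2n/(n-2))$.
Both directions thus follow from Proposition \ref{prop:Lp}.

\textbf{(3)}
By Proposition \ref{prop:Lp}, it suffices to recall why \eqref{eq:Bq} fails at $q=2n/(n-2)$.
Let $r_n(N)$ be the number of $l\in\Z^n$ with $|l|^2=N$, and suppose it is nonzero.
The eigenfunction $u=r_n(N)^{-1/2}\sum_{|l|^2=N}\psi_l$ satisfies $|u(x)|\geq\frac12r_n(N)^{1/2}$ for $|x|\leq1/(6\sqrt N)$.
Hence
\[
\|u\|_q^2\geq c\,r_n(N)N^{1-n/2}\,.
\]
For odd $N$, Jacobi's formula gives $r_4(N)/N=8\sum_{d|N}1/d$, which is unbounded.
Since $r_4(N)=\sum_{j^2\leq N}r_3(N-j^2)$, the ratio $r_3(N)/\sqrt N$ is unbounded as well.
\end{proof}

\begin{rem}
Given \eqref{eq:Bq} for some $q>2$, the envelopes in Theorem \ref{thm:coulomb} also satisfy \ref{E2}, by Lemma \ref{lem:levels}.
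With \cite{lossless}, the continuity assumption in that theorem can therefore be dropped.
\end{rem}

\end{document}
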